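# Unbounded spin squeezing and its optimal scaling in radiating atomic arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in an optical lattice clock interact by exchanging photons, and the same photons make them decay. Simulations of the resulting master equation found a few decibels of spin squeezing, which saturates with the atom number $N$ and is lost at large lattice spacing. Here we prove that neither restriction is fundamental. In a chain of any spacing, a single Ramsey pulse gives squeezing that is unbounded in $N$. In square and cubic lattices of any spacing, single-atom pulses give $\xi^2\le N^{-1/4+\varepsilon}$ and $\xi^2\le N^{-1/3+\varepsilon}$, respectively, with collective decay fully included. Under arbitrarily weak independent decay and dephasing, no single-atom control can improve these exponents.

---

Optical lattice clocks now resolve the frequency shifts caused by photon exchange between their atoms [1]. It is natural to ask whether this interaction can also produce spin squeezing [2,3]. Qu and Rey [4] studied the question numerically, keeping both the elastic and the dissipative couplings. They found up to about 4.5 dB in two dimensions. The gain saturated quickly with system size, and it vanished when the lattice constant $a$ reached the inverse wave number $1/k_0$.

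Scalable squeezing has since been predicted and observed for static power-law exchange [5–7], where correlated emission is left out. It can also be transferred to an array from squeezed light [8]. For ensembles probed by a recirculated and measured beam, a bosonic model gives $\xi^2$ of the order of the inverse optical depth, up to logarithms [9]. To our knowledge, unbounded squeezing has not been shown to arise from the free-space couplings themselves. In this work we show that it does, and we find its optimal scaling. The resource is the $1/r$ far field, which is known to cause resonant frequency shifts [10,11] and collective decay rates of order $N^{(D-1)/2D}$ in $D$ dimensions [12].

We consider $N=L^D$ two-level atoms on a chain, a square or a cube, with a common linear polarization. We set $\hbar=a=\Gamma=1$, where $\Gamma$ is the single-atom decay rate. Observables evolve under

$$
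\mathcal LO=\frac12\sum_{i,j}\Big(G_{ij}[\sigma_i^+,O]\sigma_j^-+G_{ij}^*\,\sigma_i^+[O,\sigma_j^-]\Big)+\gamma\sum_i\big(\mathcal D[\sigma_i^-]+\mathcal D[\sigma_i^z]\big)O,\tag{1}
$$

with $\mathcal D[b]O=b^\dagger Ob-\frac12\{b^\dagger b,O\}$. The matrix $G=f+ig$ combines the dissipative and elastic couplings. Its diagonal is 1, and its other entries are

$$
G(\mathbf r)=-\frac{3i}{2}e^{i\zeta}\Big[\frac{\sin^2\alpha}{\zeta}+(3\cos^2\alpha-1)\Big(\frac1{\zeta^3}-\frac{i}{\zeta^2}\Big)\Big],\tag{2}
$$

where $\mathbf r=\mathbf r_i-\mathbf r_j$, $\zeta=k_0|\mathbf r|$, and $\alpha$ is the angle between $\mathbf r$ and the dipoles. For $\gamma=0$ this is the master equation of Ref. [4]. The rate $\gamma\ge0$ allows for additional independent noise. The spacing, the polarization and $\gamma$ stay fixed as $N$ grows.

By *single-atom control* we mean any added Hamiltonian $H_c(t)=\sum_i\mathbf h_i(t)\cdot\boldsymbol\sigma_i$, including instantaneous pulses. Squeezing is quantified by

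$$
\xi^2=N\min_{\mathbf n\perp\langle\mathbf S\rangle}\frac{\operatorname{Var}(\mathbf n\cdot\mathbf S)}{|\langle\mathbf S\rangle|^2},\qquad \mathbf S=\frac12\sum_i\boldsymbol\sigma_i .
$$

We begin with a chain and the Ramsey protocol of Ref. [4]. A $\pi/2$ pulse travels along the chain and prepares $\bigotimes_j(|g\rangle+e^{ik_0j}|e\rangle)/\sqrt2$. No control is applied afterwards, and $\mathbf S$ is referred to the local laser phases. For $k_0\in2\pi\mathbb Z$ this is exactly the uniform initial state used in Ref. [4].

**Theorem 1.** *Let $D=1$, $\sin\alpha\ne0$, $k_0>0$ and $\gamma\ge0$. Put $\lambda=(3\sin^2\alpha/2k_0)\ln N$, doubled if $k_0\in\pi\mathbb Z$. For each fixed $\beta>0$, at the dark time $t=2\beta/\lambda$,*

$$
\lim_{N\to\infty}\xi^2=\Big(\sqrt{1+\beta^2/4}-\beta/2\Big)^2 .
$$

*In particular, $\min_t\xi^2\to0$.*

The far-field shift grows as $\ln N$ [11] while all single-excitation decay rates stay bounded, so the chain approaches ideal one-axis twisting. The growth is slow, and the theorem does not conflict with the finite-size data of Ref. [4].

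We next ask how much squeezing any control can produce. Let $\|G\|$ be the spectral norm.

**Theorem 2.** *Let $\gamma>0$. For every product initial state, every single-atom control and every time,*

$$
\xi^2\ge\frac{c\,\gamma}{\|G\|+\gamma},
$$

*where $c>0$ is an absolute constant. The quantum Fisher information for any collective rotation is at most $N(\|G\|+\gamma)/c\gamma$. Moreover, $\|G\|=O(\ln N)$ for $D=1$, and $\|G\|=O(N^{(D-1)/2D})$ for $D=2,3$.*

The proof expresses a rotation through the noise operators, an idea familiar from bounds on noisy metrology [13]. It yields the spectral norm of $G$, which in two and three dimensions is about the square root of $\sum_j|G_{ij}|$. This improvement makes the exponent attainable.

**Theorem 3.** *Let $D=2$ or $3$, and let $k_0>0$, the polarization, $\gamma\ge0$ and $\varepsilon>0$ be arbitrary. For all large $N$, polynomially many single-atom pulses take the ground state to a state with*

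$$
\xi^2\le N^{-(D-1)/2D+\varepsilon}.
$$

*The contrast $2|\langle\mathbf S\rangle|/N$ stays above a positive constant, and the sequence lasts at most $N^{-(D-1)/2D+\varepsilon}$.*

For every $\gamma>0$, Theorems 2 and 3 together give

$$
\boxed{\ \xi^2_{\rm opt}=N^{-1/4+o(1)}\quad(D=2),\qquad \xi^2_{\rm opt}=N^{-1/3+o(1)}\quad(D=3).\ }
$$

The protocol uses $\pi$ pulses, as in randomized decoupling [14], to divide the lattice into independent pencils of length about $L$ and width about $\sqrt L$. In each pencil the pulses leave an Ising interaction, which addresses a spin wave just outside the light cone. This wave has an elastic shift close to $L^{(D-1)/2}$, while its decay rate stays of order one. Twisting about alternating axes [15] then amplifies the squeezing step by step. In three dimensions the exponent agrees with the inverse-optical-depth law of Ref. [9], but no probe beam or measurement is used, and the proof covers all modes and the spin nonlinearity.

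Since the spacing is arbitrary, the results include magic-wavelength clock lattices. They are asymptotic statements about Eq. (1), however, and we give no estimate of the atom number needed for a given gain. Theorem 3 assumes ideal, fast, site-resolved pulses. Equation (1) itself requires all time scales to exceed the light transit time across the sample.

In conclusion, the squeezing generated by radiative dipolar interactions has no ceiling at any lattice spacing, and its optimal exponent depends only on the dimension. For $\gamma=0$ we prove that the exponents $1/4$ and $1/3$ are reached, but not that they cannot be exceeded. Whether global pulses alone give a power law also remains open.

---

# Supplemental Material

We write $x\lesssim y$ if $x\le N^\varepsilon y$ for every $\varepsilon>0$ and all large $N$. A quantity is *negligible* if it is smaller than every power of $1/N$. Lattice Fourier transforms are $\hat v(\mathbf k)=\sum_{\mathbf r}v(\mathbf r)e^{-i\mathbf k\cdot\mathbf r}$, and $\mathbf b$ runs over $2\pi\mathbb Z^D$.

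## I. Preliminaries

Let $O_t$ be a Hermitian observable $O$ evolved backward from the final time $T$ to time $t$. Differentiating $\langle O_t^2\rangle_t$ gives

$$
\operatorname{Var}_T O=\operatorname{Var}_0O_0+\int_0^T\!dt\,\Big(\sum_{ij}f_{ij}\big\langle[O_t,\sigma_i^-]^\dagger[O_t,\sigma_j^-]\big\rangle_t+\gamma E(t)\Big),\tag{S1}
$$

where $E(t)=\sum_i\sum_{b=\sigma_i^-,\sigma_i^z}\langle[O_t,b]^\dagger[O_t,b]\rangle_t$. All three contributions are nonnegative.

The dissipative coupling has the standard representation

$$
f(\mathbf r)=\int d\mu(\mathbf p)\,e^{i\mathbf p\cdot\mathbf r},\tag{S2}
$$

where $\mu$ is the normalized dipole radiation pattern on the sphere of radius $k_0$, projected onto $\mathbb R^D$. It is supported in $|\mathbf p|\le k_0$. Its density is bounded away from $|\mathbf p|=k_0$, and is bounded everywhere if $D=1$.

Split $G(\mathbf r)$, for $\mathbf r\neq0$, by a smooth radial partition of unity into pieces $G_R$ supported at $|\mathbf r|\sim R$, with $R=1,2,4,\dots$

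**Lemma 1.** $\sup_{\mathbf k}|\hat G_R(\mathbf k)|=O(R^{(D-1)/2})$.

*Proof.* Write $G_R=R^{-1}e^{ik_0|\mathbf r|}a_R(\mathbf r/R)$. The amplitude $a_R$ is supported in a fixed annulus and has uniformly bounded derivatives. Poisson summation gives

$$
\hat G_R(\mathbf k)=R^{D-1}\sum_{\mathbf b}\int a_R(\mathbf y)\,e^{iR(k_0|\mathbf y|-(\mathbf k+\mathbf b)\cdot\mathbf y)}\,d\mathbf y .
$$

Terms with $\big||\mathbf k+\mathbf b|-k_0\big|>k_0/2$ have no stationary point, and they contribute $O(1)$ in total after integration by parts. Boundedly many terms remain. In each, stationary phase bounds the angular integral by $O(R^{-(D-1)/2})$. ∎

The matrix $G$ is a compression of the convolution with $\delta_{\mathbf r,0}+\sum_{R=O(L)}G_R$. Summing Lemma 1 over $R$ proves the norm estimates in Theorem 2.

## II. The Ramsey chain

Absorb the laser phases into $\sigma_j^-$. Then $f$ and $g$ are Hermitian matrices, and

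$$
\max_i\sum_j|G_{ij}|=O(\ln N),\quad\max_i\sum_j|G_{ij}|^2=O(1),\quad\|f\|=O(1),\quad\|g\mathbf 1+\lambda\mathbf 1\|_2=O(\sqrt N),\tag{S3}
$$

where $\mathbf 1$ is the all-ones vector. The third bound follows from (S2). The fourth follows from $\sum_i\ln^2(i/N)=O(N)$ and

$$
\sum_{r\le R}\frac{\cos(k_0r)\,e^{\pm ik_0r}}{r}=\tfrac12\ln R+O(1),
$$

in which $\frac12$ is replaced by 1 if $k_0\in\pi\mathbb Z$. All times below are at most $T=2\beta/\lambda$.

*Reduction to linear response.* For an evolving observable, let

$$
\delta_j=\max_\mu\|[\sigma_j^\mu,O]\|,\qquad \Delta_{jk}=\max_{\mu,\nu}\|[\sigma_j^\mu,[\sigma_k^\nu,O]]\|\quad(j\ne k).
$$

Commuting $[\sigma_j^\mu,\cdot\,]$ through Eq. (1) affects only the terms containing atom $j$. The evolution contracts the operator norm. Duhamel's formula therefore gives the integrated form of the entrywise inequalities

$$
\dot\delta\le\mathsf M\delta,\qquad\dot\Delta\le\mathsf M\Delta+\Delta\mathsf M+C\|\delta\|_\infty|G|,\qquad\mathsf M=C(|G|+\mathbb 1\ln N).
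$$

By (S3), $e^{T\mathsf M}$ is bounded on every $\ell^p$. For a component of $\mathbf S$ this gives $\delta_j=O(1)$, $\sum\Delta_{jk}=O(N)$ and $\sum\Delta_{jk}^2=o(N)$.

Take any pure product initial state, and expand $O_0$ acting on it in the number of flipped spins. The total weight with at least one flip is $O(\sum\delta_j^2)$. The weight with at least two flips is $O(\sum\Delta_{jk}^2)$. The integral in (S1) is $O(T\sum\delta_j^2)$. Two facts follow:

- Any $\sum_j\mathbf c_j\cdot\boldsymbol\sigma_j$ has variance $O(\|c\|_2^2)$ throughout the evolution.
- For a component $O$ of $\mathbf S$,

$$
\operatorname{Var}_TO=\sum_j|\nabla_jm|^2+o(N).\tag{S4}
$$

Here $m=\langle O\rangle_T$, and $\nabla_j$ differentiates with respect to the two tilt angles of the initial spin $j$.

*Mean-field comparison.* By the first fact and (S3), the field $\sum_{j\ne i}G_{ij}\sigma_j^-$ has fluctuations $O(1)$. Since also $\|f\|=O(1)$, the means $p_i=\langle\sigma_i^-\rangle$ and $z_i=\langle\sigma_i^z\rangle$ satisfy

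$$
\dot p_i=\tfrac i2z_i(gp)_i,\qquad\dot z_i=2\operatorname{Im}[p_i^*(gp)_i]\tag{S5}
$$

up to a residual of $\ell^2$ norm $O(\sqrt N)$. The Lipschitz constant of (S5) is $O(\ln N)$. Grönwall's inequality gives $m=m_{\rm MF}+O(N/\ln N)$, uniformly over pure product initial states, where $m_{\rm MF}$ is computed from (S5).

Now tilt each initial spin by $\epsilon$ in its own arbitrary direction. The second $\epsilon$-derivative of $m$ is $O(\sum\delta_j+\sum\Delta_{jk})=O(N)$. The same bound holds for $m_{\rm MF}$, by Grönwall's inequality in the supremum norm. Comparing difference quotients at $\epsilon=(\ln N)^{-1/2}$ gives

$$
\sum_j|\nabla_jm-\nabla_jm_{\rm MF}|=o(N).
$$

*Linearization.* By (S3), the solution of (S5) starting at $(p_i,z_i)=(\frac12,0)$ stays within $O(\sqrt N/\ln N)$ of this point in $\ell^2$. Consider a linear perturbation with bounded entries. The sum $\sum_i\delta z_i$ is conserved, and Cauchy–Schwarz gives

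$$
\frac d{dt}\sum_i\delta p_i=-\frac{i\lambda}4\sum_i\delta z_i+O(N).
$$

Thus $\delta S^y(T)=\delta S^y(0)+\beta\,\delta S^z(0)+o(N)$. By (S4), the covariance matrix of $(S^y,S^z)$ is

$$
\frac N4\begin{pmatrix}1+\beta^2&\beta\\ \beta&1\end{pmatrix}+o(N).
$$

Also $\langle\mathbf S\rangle=\frac N2\hat{\mathbf x}+o(N)$ and $\operatorname{Var}S^x=O(N)$. The smaller eigenvalue gives Theorem 1. ∎

## III. The limit on all single-atom controls

Let $Q$ be a component of $\mathbf S$, and let $Q_t$ be $Q$ evolved backward under $H_c$ alone. It remains a sum of single-atom terms of norm $\frac12$. For an arbitrary Hermitian $O$, put

$$
\partial=i[Q_t,\cdot\,],\qquad\mathcal R(t)=\langle\partial O_t\rangle_t,\qquad\Gamma_*=\|G\|+\gamma .
$$

A Hermitian single-atom operator has the form $P=c_0+c_1\sigma^-+c_1^*\sigma^++c_2\sigma^+\sigma^-$, so

$$
\langle i[P,O_t]\rangle=2\operatorname{Re}\big\langle i(c_1+c_2\sigma^+)[\sigma^-,O_t]\big\rangle .
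$$

Summing over atoms and using Cauchy–Schwarz gives

$$
|\mathcal R(t)|\le C\sqrt{NE(t)}.\tag{S6}
$$

The control cancels in the time derivative, which leaves $\dot{\mathcal R}=\langle(\mathcal L\partial-\partial\mathcal L)O_t\rangle_t$. Absorb the independent decay into the diagonal of $G$. Since $\partial$ is a derivation, the $G$ terms contribute

$$
-\operatorname{Re}\sum_{ij}G_{ij}^*\big\langle(\partial\sigma_i^+)[O_t,\sigma_j^-]+\sigma_i^+[O_t,\partial\sigma_j^-]\big\rangle_t .
$$

Here $\partial\sigma_j^-$ is a bounded combination of $\sigma_j^-$ and $\sigma_j^z$. Cauchy–Schwarz for the inner product $\langle A^\dagger B\rangle_t$ bounds the sum by $C\Gamma_*\sqrt{NE}$.

For the dephasing terms, $\sigma'=\partial\sigma^z$ anticommutes with $\sigma^z$. Hence

$$
\sigma'O_t\sigma^z+\sigma^zO_t\sigma'=\big(\sigma'[O_t,\sigma^z]+\text{H.c.}\big)+[\sigma'\sigma^z,O_t].
$$

The first part is controlled directly by $E$, and the second as in (S6). Altogether,

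$$
|\dot{\mathcal R}(t)|\le C\,\Gamma_*\sqrt{NE(t)}.\tag{S7}
$$

If $T\ge1/\Gamma_*$, average the identity $\mathcal R(T)=\mathcal R(t)+\int_t^T\dot{\mathcal R}$ over $t\in[T-1/\Gamma_*,T]$. Equations (S6), (S7) and (S1) give

$$
|\mathcal R(T)|^2\le CN\Gamma_*\int_0^TE\,dt\le CN\frac{\Gamma_*}{\gamma}\operatorname{Var}_TO.\tag{S8}
$$

If $T<1/\Gamma_*$, use the same identity at $t=0$. For a product state, the uncertainty relation gives $|\mathcal R(0)|^2\le N\operatorname{Var}_0O_0\le N\operatorname{Var}_TO$, so the final bound in (S8) again holds.

The supremum of $|\mathcal R(T)|^2/\operatorname{Var}_TO$ over $O$ is the quantum Fisher information. Choosing $O$ and $Q$ as orthogonal components transverse to $\langle\mathbf S\rangle$ gives $|\mathcal R(T)|=|\langle\mathbf S\rangle|$. This proves Theorem 2. ∎

## IV. Ising interactions in pencils

From here on $D\in\{2,3\}$, and $X_i,Y_i,Z_i$ are the Pauli matrices. Fix an integer $m\ge2$, the number of twisting steps, and set

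$$
K=L^{(D-1)/2},\quad N_p=KL,\quad\Lambda=(\ln L)^{m+3},\quad\ell=\frac L\Lambda,\quad w=\frac{\sqrt L}{\Lambda^2},\quad\delta=\frac{\Lambda^2}L,\quad q=k_0+\delta .
$$

Choose a unit vector $\mathbf e\in\mathbb R^D$, not parallel to the dipoles, such that

$$
|k_0\mathbf e+\mathbf b|\ne k_0\quad\text{for all }\mathbf b\ne0.\tag{S9}
$$

Almost every direction qualifies. Write $x=\mathbf e\cdot\mathbf r$, and let $\boldsymbol\rho$ be the transverse coordinates.

Fill a fixed fraction of the array with disjoint boxes, called pencils, of length $L/2$ along $\mathbf e$ and width $\Lambda w$. Each holds at most $N_p$ atoms, and their number is $\lesssim K=N/N_p$. We use three smooth functions:

- The window $\omega\in[0,1]$ is supported in a pencil and equals 1 on its central half.
- The profile $u_0\ge0$ has maximum 1 and is supported in the central quarter.
- The kernel is $\chi(\mathbf r)=\chi_0(x/\ell)\prod_\mu\chi_0(\rho_\mu/w)$.

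Both $\omega$ and $u_0$ are fixed shapes rescaled to the pencil. We take $u_0$ to be a product of rescaled copies of the bump $e^{-1/(1-y^2)}$, and $\chi_0$ to be the autocorrelation of this bump, with $\chi_0(0)=1$. The bump's Fourier transform decays as $e^{-c\sqrt{|p|}}$. The continuum transform $\tilde\chi$ is nonnegative, so $\chi$ is an average of plane waves.

Conjugation by single-atom $\pi$ pulses realizes any sign change $X_i\to\eta_iX_i$, $Y_i\to\eta_i'Y_i$. We average over the following distribution of signs. The $\eta_i'$ are independent and uniform. For each pencil independently, draw $\mathbf k$ with density $\tilde\chi(\mathbf k-q\mathbf e)/(2\pi)^D$ and a uniform phase $\varphi$. Then draw independent signs $\eta_i$ with means $\omega_i\cos(\mathbf k\cdot\mathbf r_i+\varphi)$. Outside the pencils the $\eta_i$ are independent and uniform.

For distinct atoms in one pencil,

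$$
C_{ij}=\mathbb E\,\eta_i\eta_j=\tfrac12\,\omega_i\omega_j\,\chi(\mathbf r_{ij})\cos qx_{ij},
$$

and $C_{ij}=0$ for all other distinct pairs. Substituting $\sigma^-=(X-iY)/2$ in Eq. (1), the averaged generator consists of exactly three parts:

1. The Hamiltonian $\frac12\sum_{i<j}J_{ij}X_iX_j$, with $J_{ij}=g_{ij}C_{ij}/2$ and $J_{ii}=0$.
2. A white Gaussian field $\frac12\sum_i\dot B_iX_i$ with covariance $F_{ij}=f_{ij}C_{ij}$, where $F_{ii}=1$.
3. Independent Pauli flips at rates $O(1)$.

Different pencils decouple.

The conjugated generators span a space of dimension $O(N^2)$. By Carathéodory's theorem, the average is a convex combination of $O(N^2)$ of them. Their norms are polynomial in $N$. The Lie–Trotter bound therefore shows that a deterministic sequence of polynomially many pulses reproduces the averaged evolution to $N^{-3}$ in trace norm. This error does not affect Theorem 3.

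## V. Spectral estimates

Within a pencil, $J_{ij}=\omega_i\omega_j\,j(\mathbf r_{ij})$, where $j=\frac14g\chi\cos qx$ and $j(0)=0$. Let $\kappa=\sum_{\mathbf r}j(\mathbf r)$, and let $1_i$ be the unit vector at site $i$.

**Lemma 2.** *For large $L$:*

*(a) The absolute row sums of $J$ and $F$ are $O(w^{D-1}\ln L)$, and $\|J1_i\|_2\lesssim K/\sqrt L$.*

*(b) $\|J^21_i\|_2\lesssim K^2/\sqrt{N_p}$.*

*(c) $|\kappa|\ge w^{D-1}$.*

*(d) Let $v=P(J)u_0$, where $P$ has degree at most $m$ and polynomially bounded coefficients. Then $v^TFv=O(\|v\|_2^2)$ up to a negligible term.*

*Proof.* (a) Sum $|G|=O(1/|\mathbf r|)$ and its square over the support of $\chi$. The sum of squares is $O(\ln L)$ for $D=2$ and $O(w)$ for $D=3$.

(b) Let $j_R$ be the dyadic pieces of $j$. Since $\chi\cos qx$ is an average of plane waves, Lemma 1 gives $\|\hat j_R\|_\infty=O(R^{(D-1)/2})$. Counting sites gives $\|j_R\|_2^2=O(K/R)$. With the normalized measure on the Brillouin zone,

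$$
\|\hat j_R\|_4^2\le\|\hat j_R\|_\infty\|j_R\|_2=O(L^{(D-2)/2}K^{1/2})=O(K^2/\sqrt{N_p}).
$$

There are $O(\ln L)$ pieces. The function $\omega^2$ is a superposition of plane waves of total weight $O(1)$. Plancherel's theorem and Hölder's inequality then give $\|J^21_i\|_2=O(\|\hat j\|_4^2)$.

(c) The pieces with $R\le w^2$ contribute $O(w^{D-1})$ to $\kappa$, by Lemma 1. On the remaining pieces, $|\mathbf r|=|x|+O(w^2/|x|)$ and

$$
g=-\frac{3\sin^2\alpha_{\mathbf e}}{2k_0}\,\frac{\cos k_0x}{|x|}+O(w^2/x^2),
$$

where $\alpha_{\mathbf e}$ is the angle between $\mathbf e$ and the dipoles. Making this replacement, and replacing $|\mathbf r|$ by $|x|$ in the smooth cutoff, costs another $O(w^{D-1})$.

Next use $2\cos k_0x\cos qx=\cos\delta x+\cos(2k_0+\delta)x$ and apply Poisson summation. The amplitude varies on scales of at least $w$, and (S9) implies $2k_0\mathbf e\notin2\pi\mathbb Z^D$. Hence everything except the integral with $\cos\delta x$ is negligible. That integral is a nonzero constant times

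$$
w^{D-1}\Big[\int_{w^2}^\infty\chi_0(x/\ell)\,\frac{\cos\delta x}{x}\,dx+O(1)\Big]=w^{D-1}\big[\ln(1/\delta w^2)+O(1)\big].
$$

Since $1/\delta w^2=\Lambda^2\to\infty$, the claim follows.

(d) The range of $j$ is $O(1/\Lambda)$ times the pencil size in each direction. Thus $v$ is supported where $\omega=1$, and $\hat v=P(\hat j)\hat u_0$. In particular, $\hat v$ is negligible outside the window $|\mathbf k\cdot\mathbf e|\le\delta/4$, $|\mathbf k_\perp|\le1/w$. By (S2) and Poisson summation,

$$
v^TFv=\tfrac12\|v\|_2^2+\tfrac12\int\frac{d\mathbf k}{(2\pi)^D}|\hat v(\mathbf k)|^2\sum_{\mathbf b}\int d\mu(\mathbf p)\,\tilde\chi(\mathbf k+q\mathbf e+\mathbf b-\mathbf p).
$$

Let $\mathbf k$ lie in the window. For $\mathbf b=0$, the longitudinal argument of $\tilde\chi$ is at least $3\delta/4=3\Lambda/4\ell$, so this term is negligible. For $\mathbf b\ne0$, (S9) keeps $\mathbf k+q\mathbf e+\mathbf b$ a fixed distance from $|\mathbf p|=k_0$. There $\mu$ has bounded density, which vanishes for all but finitely many $\mathbf b$. As $\int\tilde\chi=(2\pi)^D$, the sum over $\mathbf b$ is $O(1)$. ∎

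## VI. Control of the nonlinear dynamics

Rotate all atoms to $Z_i=1$. One *step* is the averaged evolution for a time $\tau$, followed by the $\pi/2$ rotation about $z$ that sends $(X,Y)$ to $(-Y,X)$. We perform $m$ steps, with

$$
s=K^{1/(2m+14)},\qquad\tau=s/|\kappa|,\qquad A=\tau J,\qquad\nu=s^4/K,\qquad\vartheta=s^2/\sqrt L .
$$

Lemma 2 gives, for $1\le k\le m$,

$$
\|A^k1_i\|_1\lesssim s^k,\qquad s\|A^k1_i\|_2\lesssim\vartheta,\qquad\tau\|F\|\lesssim s,\qquad\tau\lesssim\nu,\qquad\vartheta^2\le\nu .\tag{S10}
$$

For the second bound, use part (a) when $k=1$, and part (b) with $\|A\|\lesssim s$ when $k\ge2$.

We work in one pencil and condition on the noise, so the state $\psi$ is pure. Estimates hold except with negligible probability. They are uniform over coefficient vectors that are independent of the noise that produced $\psi$, and polynomially many of them hold simultaneously. Write $n_i=(1-Z_i)/2$ and $X(c)=\sum_ic_iX_i$, and similarly for $Y$, $Z$ and $n$.

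We need an operator version of the stochastic domination of Ref. [16]. Call an operator *local* if it is a sum of terms, each acting on a bounded number of atoms. For Hermitian $W$, write $W\prec y$ if, for all $\varepsilon,M,k>0$ and large $N$,

$$
|\langle B\psi|W|B\psi\rangle|\le N^\varepsilon y\,\|B\psi\|^2+N^{-M}\|B\|^2
$$

for every $B$ that is a sum of $k$-atom terms. This relation is additive, and it passes from $W'$ to $W$ whenever $\pm W\le W'$.

**Lemma 3.** *Let $\|W\|$ and $1/y$ be polynomially bounded.*

*(a) Suppose $W\prec y$, and for each $M$ there is a local Hermitian $W_M$ of polynomial norm with $(W-W_M)^2\prec N^{-M}$. Then $\|W^p\psi\|\lesssim y^p$ for every $p$.*

*(b) Suppose $W$ is a sum of single-atom terms of norm $\lesssim y$, and $\|W^p\psi\|\lesssim y^p$ for every $p$. Then $|W|^p\prec y^p$ for every $p$.*

*Proof.* (a) First let $W$ be local, and put $y'=N^\varepsilon y$. Apply the definition to the two vectors $(1\pm W/y')B\psi$ and subtract. This gives $\|WB\psi\|\le y'\|B\psi\|$ up to a negligible multiple of $\|B\|$, and we iterate. In general $W_M\prec y$ for large $M$. Use

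$$
W^p-W_M^p=\sum_jW^j(W-W_M)W_M^{p-1-j}
$$

with $M$ large in terms of $p$.

(b) By Markov's inequality, $\psi$ has negligible weight on $|W|>N^\varepsilon y$. A local $B$ shifts the eigenvalue of $W$ by $\lesssim y$. Hence the component of $B\psi$ on $|W|>2N^\varepsilon y$ is a negligible multiple of $\|B\|$. ∎

We claim that after $l\le m$ steps,

$$
\begin{aligned}
&\text{(H1)}\quad X(c),\,Y(c)\prec s\|c\|_2+\vartheta\|c\|_1,\\
&\text{(H2)}\quad n(c)\prec\nu\|c\|_1+\|c\|_\infty\qquad(c\ge0),\\
&\text{(H3)}\quad X(A^k1_i),\,Y(A^k1_i)\prec\vartheta\qquad(1\le k\le m-l).
\end{aligned}
$$

In the initial state, Hoeffding's inequality and Lemma 3(b) give $X(c),Y(c)\prec\|c\|_2$. Together with $n(c)\psi=0$ and (S10), this proves the case $l=0$.

Consider one further step. Let $\mathcal I$ be the set of atoms that suffer a flip during it. Each atom belongs to $\mathcal I$ independently with probability $O(\tau)$. Bernstein's inequality gives, for fixed $c\ge0$,

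$$
\sum_{i\in\mathcal I}c_i\lesssim\nu\|c\|_1+\|c\|_\infty.\tag{S11}
$$

Move all flips to the end of the interval. The evolution before the $\pi/2$ rotation is then exactly

$$
U=\mathsf P\exp\Big(-\frac i2\sum_{i<j}\Theta_{ij}X_iX_j-\frac i2\sum_i\phi_iX_i\Big),\qquad\Theta=\frac1\tau\int_0^\tau\Sigma_tA\Sigma_t\,dt .
$$

Here $\mathsf P$ is a Pauli string on $\mathcal I$, and $\Sigma_t$ is a diagonal sign matrix equal to 1 outside $\mathcal I$. Given the flips, $\phi$ is a centered Gaussian vector with covariance $\int\Sigma_tF\Sigma_t\,dt$. In particular, $\phi_i^2\lesssim\nu$.

**Lemma 4.** *Assume (H1)–(H3) for some $l<m$. For fixed $v$ and $c\ge0$,*

$$
U^\dagger X(v)U-X(v)\prec\mathcal E(v),\qquad U^\dagger Y(v)U-Y(v)+X(Av)\prec\mathcal E(v),
$$

*and $U^\dagger n(c)U\prec\nu\|c\|_1+\|c\|_\infty$, where*

$$
\mathcal E(v)=s^2\sqrt\nu\,\|v\|_2+s\|v\|_\infty+s\nu\vartheta\|v\|_1+\sqrt{\tau\,v^TFv}.
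$$

*Proof.* Put $\theta_i=X(\Theta1_i)$, which commutes with all operators on atom $i$. The vector $\Theta1_i$ is a multiple of $A1_i$, with coefficient in $[-1,1]$, plus a vector supported on $\mathcal I$ and bounded entrywise by $2|A1_i|$. By (H3), (H1), (S10) and (S11), $\theta_i\prec\vartheta$. Lemma 3 upgrades this to $|\theta_i|^p\prec\vartheta^p$.

The $X$ estimate follows from (H1) and (S11), since $U^\dagger X_iU=X_i$ outside $\mathcal I$ and $\pm X_i$ on it.

A rotation by an angle $\theta$ maps $n_i$ to an operator at most $2n_i+\theta^2/2$. Thus $U^\dagger n_iU\le2n_i+\theta_i^2+\phi_i^2$ outside $\mathcal I$. With (H2) and (S11), this gives the $n$ estimate.

For $Y$, let tildes denote rotation about $x$ by $\phi_i$. Let $v'$ be $v$ with the signs produced by $\mathsf P$. Then exactly

$$
U^\dagger Y(v)U=Y(v'\cos\phi)-Z(v'\sin\phi)-X(\Theta v')+\sum_iv_i'r_i,
$$

$$
r_i=\tilde Y_i(\cos\theta_i-1)+(\theta_i-\sin\theta_i)+2\tilde n_i\sin\theta_i .
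$$

We bound the four terms in turn.

(i) The vector $v'\cos\phi-v$ is bounded entrywise by $|v_i|\phi_i^2$ outside $\mathcal I$ and by $2|v_i|$ on $\mathcal I$. Hence (H1) and (S11) give $Y(v'\cos\phi)-Y(v)\prec\mathcal E(v)$.

(ii) The $Z_i$ commute, and their distribution in $\psi$ is independent of the present noise. We may therefore treat them as classical signs and write

$$
Z(v'\sin\phi)=\sum_iv_i'\phi_i+\Phi,\qquad\Phi=\sum_iv_i'(Z_i\sin\phi_i-\phi_i).
$$

The first sum is Gaussian, with variance at most $2\tau v^TFv+8\tau\|F\|\sum_{\mathcal I}v_i^2$.

The function $\Phi$ is odd in $\phi$. By (H2) and Lemma 3(a), its gradient satisfies

$$
|\nabla\Phi|^2\le\sum_iv_i^2(2n_i+\phi_i^2)^2\lesssim\nu\|v\|_2^2+\|v\|_\infty^2 .
$$

For a Gaussian vector with covariance $V$, the Maurey–Pisier inequality [17] states that

$$
\|\Phi-\mathbb E\Phi\|_{L^p}\le C\sqrt{p\|V\|}\,\|\nabla\Phi\|_{L^p}.
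$$

Here $\|V\|\le\tau\|F\|\lesssim s$. Hence $|Z(v'\sin\phi)|\lesssim\mathcal E(v)$ except with negligible joint probability over the noise and the signs. Markov's inequality and Lemma 3(b) give $Z(v'\sin\phi)\prec\mathcal E(v)$.

(iii) We have $\Theta v'-Av=Ac'+c''$, where $c'$ and $c''$ are supported on $\mathcal I$ and bounded entrywise by $2|v|$ and $2|A||v|$. By (H3) and (S11),

$$
X(Ac')\prec\vartheta\|c'\|_1\lesssim\vartheta(\nu\|v\|_1+\|v\|_\infty).
$$

By (S10), every entry of $|A||v|$ is $\lesssim\vartheta\|v\|_2$. Then (S11) gives

$$
\|c''\|_2\lesssim s\sqrt\nu\,\|v\|_2,\qquad\|c''\|_1\lesssim s\nu\|v\|_1+\vartheta\|v\|_2 .
$$

Thus (H1) gives $X(c'')\prec\mathcal E(v)$.

(iv) The $2\times2$ inequality $\pm\tilde Y\le y+\tilde n/y$ holds for all $y>0$. Taking $y=|\theta_i|$ on each eigenspace of $\theta_i$ gives

$$
\pm r_i\le|\theta_i|^3+3|\theta_i|\tilde n_i\le|\theta_i|^3+2\phi_i^2|\theta_i|+6\,n_i|\theta_i|n_i .
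$$

In the last term, apply $|\theta_i|\prec\vartheta$ to the vector $n_iB\psi$. Summing over $i$ and using (H2),

$$
\sum_iv_i'r_i\prec\vartheta(\nu\|v\|_1+\|v\|_\infty)\lesssim\mathcal E(v).\qquad∎
$$

To close the induction, note that $\vartheta$ is a negative power of $N$. Taylor expansion in the $\theta_i$ therefore supplies the local approximants required by Lemma 3(a) for each evolved observable. Let $W$ be a sum of single-atom terms of norm $\lesssim y$. The two parts of Lemma 3 show that $U^\dagger WU\prec y$ on $\psi$ implies $W\prec y$ on $U\psi$.

By (S10), $\mathcal E(v)\lesssim s\|v\|_2+s\nu\vartheta\|v\|_1$, and $s^{m+1}\nu\le1$. Since (H3) gives $X(Ac)\prec\vartheta\|c\|_1$, Lemma 4 propagates (H1). It propagates (H2) directly. For $v=A^k1_i$ we have $\mathcal E(v)\lesssim\vartheta$, so it propagates (H3) with the range of $k$ reduced by one. The final rotation only exchanges $X$ and $Y$, up to a sign. This proves (H1)–(H3) for all $l\le m$.

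## VII. The squeezed observable

Define

$$
u_{-1}=0,\qquad u_{l+1}=Au_l-u_{l-1},\qquad W_l=Y(u_l)-X(u_{l-1}).
$$

On these vectors $A$ acts as a convolution. Its total weight is $\pm s$, and its absolute weight is $O(s\ln L)$. The profile $u_0$ changes by $O(1/\Lambda)$ across the range of the convolution. By the choice of $\Lambda$,

$$
u_l=(\pm s)^l\,[u_0+o(1)]\quad\text{uniformly, for }l\le m.\tag{S12}
$$

Thus $\|u_l\|_\infty$, $\|u_l\|_2$ and $\|u_l\|_1$ are at most of order $s^m$, $s^m\sqrt{N_p}$ and $s^mN_p$, respectively. Lemma 2(d) gives $\tau u_l^TFu_l\lesssim\nu s^{2m}N_p$. Since $\sqrt K=s^{m+7}$,

$$
\mathcal E(u_l)\lesssim s^{m+2}\sqrt{\nu N_p}+s^{m+1}+s^{m+1}\nu\vartheta N_p\lesssim\sqrt{N_p}.
$$

By Lemma 4, one full step acts as $(X,Y)\to(AX-Y,X)$ up to the errors $\mathcal E$. This linear map takes $W_{l+1}$ back to $W_l$. Initially $W_0\prec\sqrt{N_p}$, so induction gives $W_m\prec\sqrt{N_p}$ after $m$ steps. Averaging over the noise,

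$$
\langle W_m^2\rangle\lesssim N_p,\qquad\sum_{i\in\text{array}}\langle n_i\rangle\lesssim\nu N.\tag{S13}
$$

The second bound uses (H2) inside the pencils and $\langle n_i\rangle=O(m\tau)$ outside them. The averaged evolution is invariant under a global $\pi$ rotation about $z$, so $\langle X_i\rangle=\langle Y_i\rangle=0$.

It remains to convert $W_m$ into a component of $\mathbf S$. Rotate each atom about $z$ so that the sum of $W_m$ over all pencils becomes a multiple of $\sum_i\mu_iY_i$, with $\mu_i\ge0$ and $\max_i\mu_i=1$. By (S12), this multiple is $s^m[1+o(1)]$ and $\mu_i=u_0(\mathbf r_i)+o(1)$. Hence $\sum_i\mu_i\ge cN$. The pencils are independent, so (S13) gives

$$
\operatorname{Var}\Big(\sum_i\mu_iY_i\Big)\lesssim Ns^{-2m}.
$$

Now rotate each atom about $x$ so that

$$
2S^y=\sum_i(\mu_iY_i+\lambda_iZ_i),\qquad2S^z=\sum_i(\mu_iZ_i-\lambda_iY_i),\qquad\lambda_i=\pm\sqrt{1-\mu_i^2}.
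$$

Averaged over independent signs, the variance of $\sum_i\lambda_iZ_i$ is at most $4\sum_i\langle n_i\rangle$, and its squared mean is at most $N$. Some fixed choice of signs meets both bounds within a factor of 3. Since $\nu\le s^{-2m}$, this choice gives

$$
\operatorname{Var}S^y\lesssim Ns^{-2m},\qquad\langle S^y\rangle=O(\sqrt N),\qquad\langle S^z\rangle\ge c'N .
$$

A direction perpendicular to $\langle\mathbf S\rangle$ is obtained by tilting $\hat{\mathbf y}$ toward $\hat{\mathbf z}$ through an angle $O(N^{-1/2})$. Independence of the pencils gives $\operatorname{Var}S^z\le NN_p$. The tilt therefore adds $O(\sqrt{N_p})$ to the standard deviation, and $N_p=N/K\le Ns^{-2m}$. Consequently,

$$
\xi^2\lesssim s^{-2m}=K^{-m/(m+7)},\qquad m\tau\lesssim K^{-1+1/(2m+14)}.
$$

Since $K=N^{(D-1)/2D}$, taking $m$ large in terms of $\varepsilon$ proves Theorem 3. ∎

## References

[1] R. B. Hutson *et al.*, Science **383**, 384 (2024).

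[2] D. J. Wineland *et al.*, Phys. Rev. A **46**, R6797 (1992).

[3] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[4] C. Qu and A. M. Rey, arXiv:1812.00327.

[5] M. A. Perlin, C. Qu, and A. M. Rey, Phys. Rev. Lett. **125**, 223401 (2020).

[6] M. Block *et al.*, Nat. Phys. **20**, 1575 (2024).

[7] G. Bornet *et al.*, Nature **621**, 728 (2023).

[8] R. Ben-Maimon, Y. Solomons, and E. Shahmoon, arXiv:2311.03898.

[9] C. M. Trail, P. S. Jessen, and I. H. Deutsch, Phys. Rev. Lett. **105**, 193602 (2010).

[10] D. E. Chang, J. Ye, and M. D. Lukin, Phys. Rev. A **69**, 023810 (2004).

[11] R. T. Sutherland and F. Robicheaux, arXiv:1605.00292.

[12] W.-K. Mok *et al.*, arXiv:2406.00722.

[13] R. Demkowicz-Dobrzański, J. Czajkowski, and P. Sekatski, Phys. Rev. X **7**, 041009 (2017); S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. **9**, 78 (2018).

[14] L. Viola and E. Knill, Phys. Rev. Lett. **94**, 060502 (2005).

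[15] Y. C. Liu, Z. F. Xu, G. R. Jin, and L. You, Phys. Rev. Lett. **107**, 013601 (2011).

[16] L. Erdős, A. Knowles, and H.-T. Yau, Ann. Henri Poincaré **14**, 1837 (2013).

[17] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics Vol. 1206 (Springer, 1986), p. 167.
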